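\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\N{\mathcal N}
\def\T{\mathcal T}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\tw}{tw}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\begin{document}
\title{Pleating rays are asymptotic to lines of minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a pleating ray in the Maskit embedding of a surface $\Sigma$, the bottom of the convex core is bent through the angle $\pi$ on a pants decomposition, and the top has bending measure $\theta\mu$. For rational $\mu$, Series and Maloni found the asymptotic direction of the ray as $\theta\to0$.

We solve this problem for an arbitrary bottom bending measure $\nu$ and an arbitrary $\mu$, on every surface of finite type. Each component of the convex core boundary, and each component of the conformal boundary, is asymptotic in the Teichm\"uller metric to a line of minima. The line is that of $\mu$ and $\nu$, after an explicit change in the weights of the closed leaves of $\nu$. A finer estimate around these leaves contains the formula of Series and Maloni.

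\medskip
\noindent{\bf MSC classification:} 30F40, 30F60, 57M50
\end{abstract}
\maketitle

\section{Introduction}

One way to find a deformation space of Kleinian groups is to follow its \emph{pleating rays}, the curves along which the bending of the convex core changes only in scale. For this one needs to know where each ray begins. In the Maskit embedding the rays come in from infinity, so what is needed is their asymptotic position. Keen and Series~\cite{KS} determined it for the once punctured torus.

The first result in higher dimension is due to Series~\cite{Se}. Let $\sigma_1,\sigma_2,\dots$ be the curves of a pants decomposition of $\Sigma$. The Maskit embedding consists of the geometrically finite groups in which these curves are pinched on the bottom side and the top is a copy of $\Sigma$. It has one complex plumbing parameter $\tau_j$ for each $\sigma_j$. Let $\mu$ be a rational lamination with Dehn--Thurston coordinates $(q_j,p_j)$, where $q_j>0$. On the twice punctured torus, and for $\mu$ outside an exceptional set, Series proved that the group with top bending measure $\theta\mu$ satisfies
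\begin{equation}\label{eq:series}
\Re\tau_j=-2p_j/q_j+O(\theta),\qquad \Im\tau_j=4/(\theta q_j)+O(1)
\end{equation}
as $\theta\to0$. Maloni~\cite{Ma} obtained the asymptotic direction on all surfaces and removed the exceptional set. Both proofs use the top terms of trace polynomials~\cite{MS}. They therefore need $\mu$ to be rational and the bottom to consist of triply punctured spheres.

In terms of bending, the Maskit embedding is just the slice on which the bottom bending measure is $\nu=\pi\sum\sigma_j$. In this paper $\mu$ and $\nu$ are arbitrary.

\medskip

Let $\Sigma$ be an oriented hyperbolic surface of finite type, other than the triply punctured sphere. Write $d_\T$ for the Teichm\"uller metric on $\T(\Sigma)$. Measured laminations on $\Sigma$ have compact support. Two of them, $\mu$ and $\nu$, \emph{fill up} $\Sigma$ if $i(\mu,\eta)+i(\nu,\eta)>0$ for every measured lamination $\eta\ne0$. If moreover no closed leaf has weight greater than $\pi$, there is a unique group $G(\mu,\nu)$ with top and bottom bending measures $\mu$ and $\nu$ (Theorem~\ref{thm:exist}). A leaf of weight $\pi$ stands for a rank one cusp. Our pleating ray is the path $\theta\mapsto G(\theta\mu,\nu)$.

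A quasifuchsian group determines four points of $\T(\Sigma)$. These are the hyperbolic structures $X^\pm$ on the top and bottom of the convex core, and the conformal structures $Z^\pm=\Omega^\pm/G$ at infinity. The pair $Z^\pm$ gives the Bers coordinates of the group. When the bottom has cusps, $X^+$ and $Z^+$ are still defined.

For a filling pair, Kerckhoff~\cite{Ke2} showed that the length function $l_\mu+l_\nu$ has a unique minimum $L(\mu,\nu)\in\T(\Sigma)$. The path $\theta\mapsto L(\theta\mu,\nu)$ is the \emph{line of minima}. Series~\cite{Se0} proved that $G(r\mu,r\nu)$ converges to the Fuchsian group $L(\mu,\nu)$ as $r\to0$; see also Bonahon~\cite{Bo}. She also showed that the groups diverge if the two bending measures shrink at incomparable rates. Our main theorem says that lines of minima describe the divergent groups as well, even when $\nu$ is large, provided that the weights of its closed leaves are corrected. Set
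\begin{gather*}
k_{X^+}(\phi)=2\sin\frac\phi2,\qquad k_{X^-}(\phi)=2\tan\frac\phi2,\\
k_{Z^\pm}(\phi)=2\Bigl(1\mp\frac\phi\pi\Bigr)\tan\frac\phi2,
\end{gather*}
with $k_{Z^+}(\pi)=4/\pi$. For such a function $k$, let $k(\nu)$ be obtained from $\nu$ by replacing the weight $\phi$ of each closed leaf by $k(\phi)$. The rest of $\nu$ is unchanged.

\begin{introthm}\label{A}
Let $\mu,\nu$ fill up $\Sigma$, the closed leaves of $\nu$ having weight at most $\pi$. Let $W$ be any one of $X^+,X^-,Z^+,Z^-$. Then
$$d_\T\Bigl(W\bigl(G(\theta\mu,t\nu)\bigr),\ L\bigl(\theta\mu,k_W(t\nu)\bigr)\Bigr)\longrightarrow0\quad\text{as }\theta\to0,$$
uniformly in $t\in(0,1]$. (For $X^-$ and $Z^-$ we omit $t=1$ if $\nu$ has a leaf of weight $\pi$.)
\end{introthm}

In particular, if $\nu$ has no closed leaf, all four surfaces are asymptotic to $L(\theta\mu,\nu)$. Neither lamination need be minimal or uniquely ergodic. Results on the ends of lines of minima, such as those of~\cite{DS,CRS}, now apply to pleating rays.

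The Teichm\"uller metric does not detect a bounded number of twists about a very short curve, whereas $\Re\tau_j$ in~\eqref{eq:series} does. The next theorem gives this extra precision. The number $\tw_\sigma(g,W)$, defined in Section~\ref{sec:twist}, measures how many times a geodesic $g$ winds round $\sigma$ as it crosses it on $W$.

\begin{introthm}\label{B}
Let $\mu,\nu$ be as above. Let $\sigma$ be a closed leaf of $\nu$ of weight $\phi\in(0,\pi]$, and put $q=\theta\, i(\mu,\sigma)$. The following hold for $G(\theta\mu,\nu)$ as $\theta\to0$.
\begin{itemize}
\item[(i)] The length of $\sigma$ on $X^+$ is $q/\sin(\phi/2)+O(\theta^2)$. Its translation length in $\HH^3$ is $q\cot(\phi/2)+O(\theta^2)$.
\item[(ii)] Uniformly over all geodesics $g$ crossing a lift of $\sigma$,
$$\tw_\sigma(g,X^+)-\tw_\sigma\bigl(g,L(\theta\mu,k_{X^+}(\nu))\bigr)\to0.$$
\end{itemize}
\end{introthm}

In the Maskit embedding these estimates give~\eqref{eq:series} in the following form.

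\begin{introthm}\label{C}
Let $\nu=\pi\sum\sigma_j$, and let $\mu$ be any measured lamination with all $q_j>0$. The plumbing parameters of $G(\theta\mu,\nu)$ are
$$\tau_j=-\frac{2p_j}{q_j}+\frac{4i}{\theta q_j}+O(\theta).$$
\end{introthm}

The main difficulty in Theorem~\ref{A} is that, for irrational $\nu$, the short curves keep changing along the ray, and different parts of the surface are bent at very different scales. The proof has three steps.

First we rescale the bending on each thick piece separately. The limit satisfies a balancing condition which determines the piece. The condition comes from computing traces from both sides of the convex core, as in~\cite{Se0,Bo}, and uniqueness comes from Kerckhoff's earthquake argument~\cite{Ke1}.

Next we find two equations for the length and twist in each collar. They are asymptotically exact counterparts of the coarse estimates of Choi, Rafi and Series~\cite{CRS} for lines of minima. Their twisting term also occurs in Riera's formula~\cite{Ri}.

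Together these steps show that if the distance in Theorem~\ref{A} stays bounded, then it tends to zero. The last step is a connectedness argument which starts from the Fuchsian limit of~\cite{Se0}. Theorems~\ref{B} and~\ref{C} use in addition an averaged form of the asymptotic orthogonality found in~\cite{Se}.

Sections~\ref{sec:bend} and~\ref{sec:twist} contain background, and Section~\ref{sec:ex} gives examples. Thick pieces are treated in Section~\ref{sec:thick} and collars in Section~\ref{sec:collar}. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Bending measures and plumbing parameters}\label{sec:bend}

\subsection{Groups with prescribed bending}
Existence in the next theorem is due to Bonahon and Otal~\cite{BO} and Lecuire~\cite{Le1}. Uniqueness was proved in~\cite{BO} for rational laminations. The general statement is contained in the recent preprints of Dular and Schlenker~\cite{DuS} and Dular~\cite[Theorem B and Corollary C]{Du}.

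\begin{theorem}\label{thm:exist}
Suppose that $\beta^+,\beta^-$ fill up $\Sigma$ and have no closed leaf of weight greater than $\pi$. Up to conjugacy, there is a unique marked geometrically finite surface group $G(\beta^+,\beta^-)$ with these bending measures. On the set of pairs with no leaf of weight $\pi$, it is quasifuchsian and varies continuously. In all cases, $G(\beta^+,t\beta^-)$ converges strongly to $G(\beta^+,\beta^-)$ as $t\uparrow1$.
\end{theorem}

The surfaces $X^\pm,Z^\pm$ are continuous on quasifuchsian space~\cite{KS2}, and they coincide at a Fuchsian group. If $\beta^+$ has no leaf of weight $\pi$, then $X^+$ and $Z^+$ are also continuous in the strong limit $t\uparrow1$, since the limit sets and convex hulls converge; see~\cite{Le2,Du}.

\begin{theorem}[Series~\cite{Se0}]\label{thm:small}
If $\mu,\nu$ fill up $\Sigma$, then $G(r\mu,r\nu)$ converges to the Fuchsian group $L(\mu,\nu)$ as $r\to0$.
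\end{theorem}

The point $L(\mu,\nu)$ is continuous in the pair~\cite{Ke2}. It is unchanged when both laminations are scaled by the same factor.

\subsection{The bending cocycle}
Identify the matrix $\left(\begin{smallmatrix}A&B\\C&-A\end{smallmatrix}\right)$ with the vector field $(B+2Az-Cz^2)\partial_z$, and put $\langle U,V\rangle=2\tr UV$. Unit speed translation along the geodesic $g$ from $a$ to $b$ is generated by
$$K_g=\frac{(z-a)(b-z)}{b-a}\,\partial_z .$$
As a matrix, $K_g^2=I/4$. We write $H=z\partial_z$ for the generator of the geodesic from $0$ to $\infty$.

Let $\beta$ be a measure on the geodesics of $\HH^2$. The integral $\int_P^{P'}K_g\,d\beta$ is taken over the leaves crossing the segment $[P,P']$, oriented so that the segment crosses from right to left. Leaves through an endpoint count with half weight.

Uniformise $X^\pm$ by a Fuchsian group, and let $\beta=\beta^\pm$ be its bending measure. Let $E(P,P')$ be the ordered product of the rotations $\exp(\pm iK_g\,d\beta)$ along $[P,P']$. By~\cite[Chapter 3]{EM}, the Kleinian representation $\rho$ is conjugate to
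$$\rho_P(\gamma)=E(P,\gamma P)\,\gamma .$$
We call this normalisation the \emph{frame at $P$}. In it, the plane over $\RR$ is a support plane at $P$. The upper half plane lies in $\Omega^+$ in the case of $X^+$, and the lower half plane lies in $\Omega^-$ in the case of $X^-$. The map $E(P,P')$ carries the frame at $P'$ to the frame at $P$. If the leaves involved meet a fixed compact set and have total mass $m\le1$, then
\begin{equation}\label{eq:E}
E(P,P')=I\pm i\int_P^{P'}K_g\,d\beta+O(m^2).
\end{equation}

Suppose that $\gamma$ has length $l$ on $X^\pm$, and that one period of its axis crosses mass $q$. Then, for a suitable sign of the trace,
\begin{equation}\label{eq:trace}
|\tr\rho(\gamma)-2\cosh(l/2)|\le q\,e^{l/2}.
\end{equation}
Indeed, for finitely many leaves, $\rho(\gamma)$ is conjugate to $e^{l_0H}U_1e^{l_1H}\cdots U_re^{l_rH}$. Here $\sum l_k=l$, and the $U_k$ are unitary with $\sum\|U_k-I\|\le q/2$. Replacing the $U_k$ by $I$ one at a time gives~\eqref{eq:trace}. The general case follows by taking limits.

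\subsection{The Maskit embedding}\label{sec:maskit}
Let $\nu=\pi\sum\sigma_j$, and fix a lift $\tilde\sigma_j$ of $\sigma_j$. Normalise so that its stabiliser is generated by $z\mapsto z+2$. We can arrange that one adjacent pants group is the congruence group $\Gamma(2)$, with the lower half plane in $\Omega^-$. The other is then the conjugate of $\Gamma(2)$ by a translation $z\mapsto z+\tau_j$, where $\Im\tau_j>0$. The marking removes the integer ambiguity in $\tau_j$, which is the plumbing parameter of~\cite{Kr,Se}.

A leaf $g$ of $\mu$ which crosses $\tilde\sigma_j$ leaves the two adjacent lifted pants across lifts of pants curves. Write their parabolic fixed points as $u(g)$ and $\tau_j+v(g)$. Since $g$ crosses each pair of pants in a simple arc, $u(g),v(g)\in\frac12\ZZ$. These numbers depend only on the topology of $g$. Integrating over one period of $\tilde\sigma_j$, put
$$q_j=i(\mu,\sigma_j),\qquad p_j=\frac12\int\bigl(v(g)-u(g)\bigr)\,d\mu(g).$$
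Up to conventions of sign and normalisation, these are the Dehn--Thurston coordinates used in~\cite{Se,MS}.

\section{Twisting and degeneration}\label{sec:twist}

\subsection{Twisting}
Let $\alpha$ be a simple closed geodesic of length $l$ on $W\in\T(\Sigma)$. Normalise a lift $\tilde\alpha$ to be the imaginary axis, with $\alpha(z)=e^lz$. A geodesic $g$ crossing $\tilde\alpha$ at $ie^y$ runs from $-e^{y-x/2}$ to $e^{y+x/2}$ for some $x=x(g)\in\RR$. Then
\begin{equation}\label{eq:K}
K_g=\frac{e^y+2z\sinh(x/2)-e^{-y}z^2}{2\cosh(x/2)}\,\partial_z,\qquad
\cos\psi=\langle H,K_g\rangle=\tanh\frac x2,
\end{equation}
where $\psi$ is the angle between $g$ and $\tilde\alpha$. Following Minsky~\cite{Mi}, we call $\tw_\alpha(g,W)=x(g)/l$ the \emph{twist}.

The standard collar of $\alpha$ lifts to a sector about $\tilde\alpha$. For small $l$ this sector reaches to within an angle of about $l/2$ of $\RR$. A leaf of a measured lamination which meets the sector either crosses $\tilde\alpha$ or equals it. We need three further standard facts.
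\begin{itemize}
\item[(T1)] On the leaves of a lamination $\beta$, the value of $x(g)$ varies by at most $l$. We write $x(\beta)$ for any of these values, and set $x(\beta)=0$ if $i(\beta,\alpha)=0$.
\item[(T2)] The difference $\tw_\alpha(g,W)-\tw_\alpha(g,W')$ is independent of $g$ up to a universal additive error. If $d_\T(W,W')$ is bounded, then the values of $l$ on the two surfaces are comparable, and so are those of $1+|x(g)|$.
\item[(T3)] If $l\le1$, then
$$i(\beta,\beta')\ge i(\beta,\alpha)\,i(\beta',\alpha)\bigl(|x(\beta)-x(\beta')|/l-O(1)\bigr).$$
\end{itemize}
For (T1), any leaf lies between two consecutive $\alpha$-translates of any other. For (T2), the boundary map is monotone, commutes with $\alpha$, and is quasisymmetric. For (T3), count the crossings inside the collar.

\subsection{Surfaces with nodes}\label{sec:nodes}
Let $\N$ be a multicurve, possibly empty. We say that $W_n\in\T(\Sigma)$ \emph{converges with nodes $\N$} if the following holds for each component $Q$ of $\Sigma\setminus\N$. The Fuchsian representations can be normalised so that their restrictions to $\pi_1(Q)$ converge to that of a finite area structure $Y_Q$ on $Q$.

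Every sequence has such a subsequence after a change of markings. A second sequence at bounded distance then has a subsequence which converges with the same nodes.

With this normalisation, let $f_n$ be the boundary map from the circle at infinity of $\Sigma$ to $\partial\HH^2$. These monotone maps converge at the fixed points of $\pi_1(Q)$, and the limiting values are dense. So they converge uniformly to the monotone map $f$ which collapses the gaps in the limit set of $\pi_1(Q)$.

Let $\beta_n$ be measured laminations on $\Sigma$. We say that $\beta_n\to\omega$ \emph{on $Q$} if the measures $(f_n)_*\beta_n$ converge weakly to $\omega$ on the space of geodesics of $\HH^2$. Leaves of $\omega$ may end in cusps of $Y_Q$. By uniform convergence, it is equivalent to require $f_*\beta_n\to\omega$. Hence this notion does not depend on $W_n$: for another sequence with the same nodes, $\omega$ is simply transported by the boundary map from $Y_Q$ to the new limit $Y'_Q$.

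\begin{lemma}\label{lem:glue}
Let $W_n,W'_n$ converge with the same nodes to the same limits. Suppose that for each $\alpha\in\N$ the lengths satisfy $l'_n/l_n\to1$, and that there are geodesics $g_n$ crossing $\tilde\alpha$ with $x(g_n)$ bounded and $x'(g_n)-x(g_n)\to0$. Then $d_\T(W_n,W'_n)\to0$.
\end{lemma}
\begin{proof}
From each collar remove the annulus bounded by the two equidistant curves of length $1$. What remains of $W_n$ maps to what remains of $W'_n$ by a $(1+o(1))$-quasiconformal map which respects the markings and has constant speed on the boundary. The removed annuli are conformally flat cylinders of circumference $1$ and heights $\pi/l_n+O(1)$ and $\pi/l'_n+O(1)$. Extend the map affinely over them. The shear required by the markings is $x'(g_n)/l'_n-x(g_n)/l_n+O(1)=o(1/l_n)$. So the dilatation tends to $1$.
\end{proof}

\section{Examples}\label{sec:ex}

\noindent{\bf Example 1: The weights must be corrected.}
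Let $\delta,\sigma$ be curves meeting once on the once punctured torus. Take $\mu=\delta$ and $\nu=\phi\sigma$ with $\phi<\pi$. By~\cite{PS}, the length $l$ of $\sigma$ on $X^-$ satisfies
$$\sinh(l/2)=\sin(\theta/2)\cot(\phi/2).$$
On $L(\theta\delta,w\sigma)$ the two curves are orthogonal, so $\sinh(l_\sigma/2)\sinh(l_\delta/2)=1$. Minimising gives $\sinh(l_\sigma/2)=\theta/w$. The two lengths of $\sigma$ are asymptotic only if $w=2\tan(\phi/2)$.

It follows that the convergence in Theorem~\ref{A} cannot be locally uniform in $\nu$. Otherwise, approximating $\phi\sigma$ by laminations without closed leaves would give the conclusion with $w=\phi$.

\medskip
\noindent{\bf Example 2: The error in Theorem~\ref{C}.}
On the twice punctured torus, let $\mu$ be the curve $\gamma_T$ of~\cite{Se}, for which $q_j=1$ and $p_j=0$. On its ray $\tau_1=\tau_2$ is imaginary. Consecutive support circles have diameter $\Im\tau_1$, and their centres are distance $2$ apart. Thus
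$$\tau_j=\frac{2i}{\sin(\theta/2)}=\frac{4i}\theta+\frac{i\theta}6+\cdots,$$
so the order of the error in Theorem~\ref{C} is sharp.

\section{Behaviour in the thick part}\label{sec:thick}

From now on we work with sequences. We usually drop the index $n$, and we pass to subsequences freely. The symbols $O$, $o$, $\asymp$ and $\sim$ refer to $n\to\infty$.

Let $G_n$ be quasifuchsian groups with nonzero bending measures $\beta^\pm$. We call the sequence \emph{flattening} if $X^+$ converges with some nodes $\N$, and the lengths of both $\beta^+$ and $\beta^-$ on $X^+$ tend to $0$.

A locally finite $\pi_1(Q)$-invariant measure $\omega$ on geodesics is \emph{balanced on $Y_Q$} if the cocycle
$$c_\omega(\gamma)=\int_P^{\gamma P}K_g\,d\omega\ \in\ \mathfrak{sl}(2,\RR)$$
is a coboundary for the adjoint action. We always choose $P$ so that the geodesics through it have mass zero. This section proves the following two results.

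\begin{proposition}\label{prop:thick}
Let $G_n$ be flattening, and let $Q$ be a component of $\Sigma\setminus\N$.
\begin{itemize}
\item[(i)] Along a subsequence, there are scales $s=s_n(Q)\to0$ such that $\beta^\pm/s\to\omega^\pm$ on $Q$, with $\omega=\omega^++\omega^-\ne0$.
\item[(ii)] The surfaces $X^\pm,Z^\pm$ all converge with nodes $\N$ to the same limits.
\item[(iii)] For any scales as in {\rm(i)}, $\omega$ is balanced on $Y_Q$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:rigid}
A nonzero measure $\omega$ is balanced on at most one finite area hyperbolic structure on $Q$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
(i) Take a closed disc in $\HH^2$ whose interior projects onto a set containing the complement in $Y_Q$ of the standard cusp neighbourhoods. Let $s$ be the $(\beta^++\beta^-)$-mass of the leaves on $X^+$ which meet the disc. It is positive because the laminations fill. It tends to $0$ because their lengths do, while the injectivity radius on the disc stays bounded below.

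The geodesics meeting any given compact set all meet finitely many translates of the disc. They therefore have mass $O(s)$, and (i) follows by weak compactness.

(ii) By~\eqref{eq:E}, in the frame at a fixed point $P$ of $X^+$, the restriction of $\rho$ to $\pi_1(Q)$ converges to the Fuchsian representation of $Y_Q$. Each $\gamma\in\pi_1(Q)$ crosses $\beta^-$-mass $O(s)$. So~\eqref{eq:trace}, applied on $X^-$, shows that the trace of $\gamma$ on $X^-$ converges to its trace on $Y_Q$. This proves the claim for $X^-$. The restriction of $\rho$ then converges in the frames of $X^-$ as well.

In a frame of $X^\pm$, the domain $\Omega^\pm$ contains a half plane bounded by $\RR$. It omits the fixed points of $\rho(\pi_1(Q))$, which accumulate on all of $\RR$. Hence $\Omega^\pm$ converges to that half plane in the sense of Carath\'eodory. The normalised Riemann maps converge to the identity, which proves the claim for $Z^\pm$.

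(iii) Apply~\eqref{eq:E} on $X^+$ and on $X^-$. Since the Fuchsian matrices are real, we get two expressions
$$\Im\tr\rho(\gamma)=\pm s\tr\bigl(c_{\omega^\pm}(\gamma)\gamma\bigr)+o(s),$$
where $\gamma$ on the right is the matrix for $Y_Q$. Subtracting gives $\tr(c_\omega(\gamma)\gamma)=0$ for all $\gamma\in\pi_1(Q)$. An infinitesimal deformation of an irreducible representation which preserves all traces is a coboundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that $\omega$ is balanced on $Y$. For a suitable constant $\Phi_0$, the locally bounded map
$$\Phi(P')=\Phi_0+\int_P^{P'}K_g\,d\omega$$
from $\HH^2$ to $\mathfrak{sl}(2,\RR)$ is equivariant. Let $\eta\ne0$ be a compactly supported measured lamination on $Y$. Integrating over pairs of crossing leaves modulo $\pi_1(Q)$, we claim that
\begin{equation}\label{eq:cos}
\iint d\eta\,d\omega>0\qquad\text{and}\qquad\iint\cos\psi\,d\eta\,d\omega=0,
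\end{equation}
where $\psi$ is the angle of crossing.

For the inequality we use a support function, as in~\cite{Me}. Realise $\HH^2$ as a hyperboloid in $\mathfrak{sl}(2,\RR)$. We do this so that $\langle K_g,P'\rangle$ is the hyperbolic sine of the distance from $g$ to $P'$, counted positive on the left of $g$. The function $F(P')=\langle\Phi(P'),P'\rangle$ descends to $Y$.

In the Klein model centred at $P$, put $\bar F(P')=F(P')/\cosh d(P,P')$. This is an affine function plus an $\omega$-integral of positive parts of affine functions, one vanishing on each leaf. So $\bar F$ is convex, and it is not affine because $\omega\neq0$.

On a geodesic whose projection to $Y$ is relatively compact, $\bar F$ tends to $0$ at both ends. Hence $\bar F\le0$ on it. Closed geodesics are dense, so $\bar F\le0$ everywhere. A nonconstant convex function has no interior maximum, so in fact $\bar F<0$. Thus $\bar F$ is not affine on any leaf of $\eta$, and every such leaf crosses positive $\omega$-mass.

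For the equality, let $\ell(r)$ be a unit speed geodesic. The quantity $\langle\Phi(\ell(r)),K_\ell\rangle$ defines a locally bounded function on the unit tangent bundle of $Y$. Its increment along a segment of $\ell$ is $\int\cos\psi\,d\omega$. The increment over unit time has integral zero against the finite flow invariant measure defined by $\eta$. This proves~\eqref{eq:cos}.

Now suppose that $\omega$ is also balanced on $Y'\ne Y$. By Thurston's earthquake theorem~\cite{Th}, $Y'$ is obtained from $Y$ by a left earthquake along a compactly supported $\eta\ne0$. The measure $d\eta\,d\omega$ is the same on both surfaces. However, every $\cos\psi$ changes strictly and in the same direction~\cite{Ke1}. (Normalise the earthquake to fix a leaf $(0,\infty)$ of $\eta$. It moves the two ends of a crossing geodesic in the same rotational sense, and so changes $x$ in~\eqref{eq:K} monotonically.) Hence~\eqref{eq:cos} cannot hold on both surfaces.
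\end{proof}

\section{Behaviour in the collars}\label{sec:collar}

Let $G_n$ be flattening, and fix $\alpha\in\N$. Let $Q_1$ and $Q_2$ be the pieces on the negative and positive sides of $\tilde\alpha$. Let $s_j$ and $\omega_j^\pm$ be their scales and limit measures, and put $s=s_1+s_2$. Let $q^\pm=i(\beta^\pm,\alpha)$, and let $w^\pm\ge0$ be the weight of $\alpha$ as a leaf of $\beta^\pm$. Put $q=q^++q^->0$ and $w=w^++w^-$.

On any of the four surfaces, write $l$ for the length of $\alpha$ and $x^\pm=x(\beta^\pm)$. Measuring on $X^\pm$, set
$$m^\pm=w^\pm+q^\pm(1+|x^\pm|)/l .$$
We call $\alpha$ \emph{shallow} if $m^+,m^-\to0$. We call it \emph{creased} if $w^-$ is bounded away from $0$ and, on $X^+$, we have $l\asymp q$ and $x^+=O(1)$.

\begin{proposition}\label{prop:shallow}
Let $\alpha$ be shallow. There are constants $h_j>0$, depending only on $Y_{Q_j}$, $\omega_j^\pm$ and the cusp corresponding to $\alpha$, with the following property. If $A=s_1h_1+s_2h_2$, then on each of $X^\pm,Z^\pm$,
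\begin{gather}
q^+\tanh\frac{x^+}2+q^-\tanh\frac{x^-}2=o(q),\label{eq:1}\\
q^+x^+\tanh\frac{x^+}2+q^-x^-\tanh\frac{x^-}2+wl+Al^2=2q+o(q).\label{eq:2}
\end{gather}
\end{proposition}

Every term on the left of~\eqref{eq:2} is nonnegative, and hence is $O(q)$.

Let $\lambda$ be the complex length of $\rho(\alpha)$, chosen so that $\Re\lambda>0$ and $\lambda\to0$.

\begin{proposition}\label{prop:crease}
Let $\alpha$ be creased, and write $\phi=w^-$. Then
$$l(X^+)=\frac q{\sin(\phi/2)}\bigl(1+O(q)\bigr),\qquad\lambda=q\cot\frac\phi2\,\bigl(1+O(q)\bigr).$$
On each $W\in\{X^\pm,Z^\pm\}$ we have $l\sim2q/k_W(\phi)$ and $x^+\to0$.
\end{proposition}

Here $\phi$ depends on $n$ and may tend to $\pi$. We prove both propositions by computing a complex twist parameter from each of the four surfaces.

\subsection{The complex twist}
For $j=1,2$ choose $\gamma_j\in\pi_1(Q_j)$ which is hyperbolic on $Y_{Q_j}$. On any of our surfaces, let $a_1<0<a_2$ be the attracting fixed points. In the \emph{rescaled coordinate} $(z-a_j)/(l|a_j|)$ the group $\pi_1(Q_j)$ converges. In this coordinate $\alpha$ tends to $z\mapsto z+(-1)^j$, and the lifted collar tends to the horoball $\Im z>1/2$.

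Since pairs of fixed points are dense, we can take the limiting axis of $\gamma_j$ to enter this horoball. Let $P_j$ be a generic point of the axis inside the horoball. If no leaf of $\omega_j=\omega_j^++\omega_j^-$ meets the horoball, we also require the axis to cross a leaf of $\omega_j$.

Apply~\eqref{eq:E} in the rescaled coordinate. In the frame at $P_j$ of $X^\pm$, the attracting fixed point of $\rho(\gamma_j)$ is then
\begin{equation}\label{eq:fix}
a_j\mp i\,l|a_j|\,s_j\bigl(h_j^\pm+o(1)\bigr),\qquad
h_j^\pm=\frac{-1}{1-\gamma_j'(0)}\int_{P_j}^{\gamma_jP_j}K_g(0)\,d\omega_j^\pm .
\end{equation}
The formula for $h_j^\pm$ refers to the rescaled limit.

We define $h_j$ in two cases. Suppose first that no leaf of $\omega_j$ meets the horoball. The leaves in~\eqref{eq:fix} are then semicircles over $0$, oriented from right to left, so $K_g(0)<0$. They have positive $\omega_j$-mass, and we put $h_j=h_j^++h_j^->0$.

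Otherwise put $h_j=1$. The leaves of $\beta^\pm$ which meet a compact part of the horoball cross $\tilde\alpha$ within boundedly many periods, and so have mass $O(q)$. In this case, therefore, $s_j=O(q)$. In both cases
\begin{equation}\label{eq:A}
l^2\sum_j s_j(h_j^++h_j^-)=Al^2+o(q).
\end{equation}

Let $M$ be a M\"obius map sending the repelling and attracting fixed points of $\rho(\alpha)$ to $0$ and $\infty$. Let $\hat a_j$ be the attracting fixed point of $\rho(\gamma_j)$. Define the \emph{complex twist} $T\in\CC/2\pi i\ZZ$ by
$$e^T=-M(\hat a_2)/M(\hat a_1).$$
The same formula for a surface $W$ gives a real number $T(W)$, namely the value of $x$ on the geodesic from $a_1$ to $a_2$.

Conjugating $\gamma_2$ by $\alpha^N$, and moving $P_2$ with it, leaves~\eqref{eq:fix} unchanged. It adds $N\lambda$ to $T$ and $Nl(W)$ to $T(W)$. We call the choice \emph{adapted to $W$} if $0\le T(W)<l(W)$. In that case we normalise $W$ so that $a_1=-1$ and $a_2=1+O(l)$.

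Let $P_0=i\in\tilde\alpha$, and let $K_*$ be the field~\eqref{eq:K} with $y=0$ and $x=x^\pm$. By (T1), the leaves of $\beta^\pm$ crossing $[P_0,\alpha P_0]$ have $K_g=K_*+O(l)$. So in the frame at $P_0$ of $X^\pm$,
\begin{equation}\label{eq:V}
V:=\log\rho(\alpha)=lH\pm iq^\pm K_*+O\bigl(q^\pm(q^\pm+l)\bigr),\qquad\lambda^2=\langle V,V\rangle .
\end{equation}

\begin{lemma}\label{lem:expand}
Let $\alpha$ be shallow, and let the choice be adapted to $X^\pm$. Measuring $l$ and $x^\pm$ on $X^\pm$, we have
$$\lambda=l\pm iq^\pm\tanh\frac{x^\pm}2+o(q),\qquad T=T(X^\pm)\mp iB^\pm+o(m^\pm+sl),$$
where
$$B^\pm=\frac{q^\pm}l\Bigl(x^\pm\tanh\frac{x^\pm}2-2\Bigr)+w^\pm+l(s_1h_1^\pm+s_2h_2^\pm).$$
\end{lemma}
\begin{proof}
We treat $X^+$ and omit the superscript throughout this proof. For $X^-$, replace $i$ by $-i$.

If $q=0$, the only possible leaf in the collar is $\tilde\alpha$. Then $\lambda=l$, and $E(P_1,P_2)$ is $z\mapsto e^{-iw}z$. The result follows from~\eqref{eq:fix}.

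Suppose that $q>0$, so that $w=0$. Since $q/l\to0$, the formula for $\lambda$ follows from~\eqref{eq:V}. We compute $T$ in the frame at $P_0$. By~\eqref{eq:V}, the zeros $z_-$ and $z_+$ of $V$, near $0$ and $\infty$, satisfy
\begin{equation}\label{eq:zeros}
-z_-=\frac{iq}{2l\cosh(x/2)}+o(m),\qquad\frac1{z_+}=\frac{iq}{2l\cosh(x/2)}+o(m).
\end{equation}

The segment $[P_0,P_2]$ lies in the lifted collar, so the leaves which cross it also cross $\tilde\alpha$. Up to a set of mass $O(q)$, they are the leaves with $y$ between $0$ and $-x/2$. For $[P_0,P_1]$ they are those with $y$ between $0$ and $x/2$. These leaves have total mass $O(m)$, and by~\eqref{eq:K} their generators are bounded.

The distribution of $y$ has period $l$, with mass $q$ in each period. Also, up to $O(l)$,
$$K_g(\pm1)=\frac{\sinh y\pm\sinh(x/2)}{\cosh(x/2)},$$
which is bounded and monotone in $y$ on the relevant range. We may therefore replace $d\beta$ by $(q/l)\,dy$, at a cost $O(q+lm)=o(m)$. For both values of $j$ this gives
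$$\int_{P_0}^{P_j}K_g(a_j)\,d\beta=-\frac qlJ+o(m),\qquad J=\frac1{\cosh(x/2)}-1+\frac x2\tanh\frac x2 .$$
By~\eqref{eq:E} and~\eqref{eq:fix},
$$\hat a_j=a_j-iqJ/l-ils_jh_j^++o(m+sl).$$
Finally, take $M(z)=(z-z_-)/(1-z/z_+)$ and expand the logarithm:
$$T=T(X^+)+(\hat a_1-a_1)+(\hat a_2-a_2)-2z_-+2/z_++o(m+sl).$$
On substituting~\eqref{eq:zeros}, the terms in $1/\cosh(x/2)$ cancel and the stated formula remains.
\end{proof}

\begin{lemma}\label{lem:conf}
For each sign there is a determination of $T$ such that
$$\frac{i\pi\mp T(Z^\pm)}{l(Z^\pm)}=\frac{i\pi\mp T}\lambda+o(1).$$
The imaginary part of the left side is positive and at most $\Re(2\pi/\lambda)+O(1)$.
\end{lemma}
\begin{proof}
We treat $Z^+$; the other case is symmetric. Let $\zeta=\lambda^{-1}\log M$, a time coordinate for the flow of $V$. Let $\zeta^*=l(Z^+)^{-1}\log z$ be the corresponding coordinate in the Fuchsian model of $Z^+$. We transfer $\zeta^*$ to $\Omega^+$ by the Riemann map. Then $\rho(\alpha)$ adds $1$ to both coordinates.

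Work in the rescaled frame at $P_j$ of $X^+$. Here $V\to(-1)^j\partial_z$, and the Riemann map tends to the identity, as in the proof of Proposition~\ref{prop:thick}. So both $\zeta-\zeta(\hat a_j)$ and $\zeta^*-\zeta^*(\hat a_j)$ tend to $(-1)^jz$, locally uniformly on the upper half plane. One period of the $V$-orbit of the point $i$ lies in $\Omega^+$ for large $n$. By invariance the whole orbit does, and on it
$$\zeta^*-\zeta=\zeta^*(\hat a_j)-\zeta(\hat a_j)+o(1).$$

The orbits for $j=1,2$ are distinct, since $\Im\zeta^*$ differs on them by $\pi/l(Z^+)+O(1)$. They are cross-cuts of the Jordan domain $\Omega^+$ with the same endpoints, so they bound a subdomain of $\Omega^+$. The coordinate $\zeta$ maps this subdomain to a horizontal strip. The strip embeds in $\CC/(2\pi i/\lambda)\ZZ$, so its height is at most $\Re(2\pi/\lambda)$.

On this strip $\zeta^*-\zeta$ is holomorphic with period $1$. It therefore has the same mean on both boundary lines. Thus
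$$\zeta^*(\hat a_1)-\zeta^*(\hat a_2)=\zeta(\hat a_1)-\zeta(\hat a_2)+o(1),$$
which is the required formula. Its imaginary part is the height of the strip up to $O(1)$.
\end{proof}

\subsection{Shallow collars}
\begin{proof}[Proof of Proposition~\ref{prop:shallow}]
By Lemma~\ref{lem:expand}, $\lambda\sim l(X^+)\sim l(X^-)$. To begin with, measure $x^+$ on $X^+$ and $x^-$ on $X^-$. Equating the two values of $\Im\lambda$ gives~\eqref{eq:1}.

Adapt the choice to $X^+$, and suppose that conjugating $\gamma_2$ by $\alpha^N$ adapts it to $X^-$. By Lemma~\ref{lem:expand}, both $T$ and $T+N\lambda$ tend to $0$ modulo $2\pi i$. Hence $Nl\to0$. It follows that $T(X^-)\to0$ and $\Im N\lambda=O(Nq)=o(q/l)$. Equating the two values of $\Im T$ now gives
$$B^++B^-=o(m^++m^-+sl).$$

Multiply by $l$ and use~\eqref{eq:A}. We obtain~\eqref{eq:2} with error $o(R)$, where $R=l(m^++m^-+sl)$. Since $x\tanh(x/2)\ge|x|-1$ and $h_j>0$, the left side of~\eqref{eq:2} plus $2q$ is at least a fixed positive multiple of $R$. So $R=O(q)$, and~\eqref{eq:2} follows.

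It remains to change the surface on which we measure. Since $\lambda\sim l(X^+)$, the bounds in Lemma~\ref{lem:conf} select the determination of $T$ which tends to $0$. That lemma gives $l(Z^\pm)\sim l(X^+)$ and $T(Z^\pm)\to0$. By (T2), passing from one of the four surfaces to another thus replaces $l$ by $(1+o(1))l$ and $x^\pm$ by $(1+o(1))x^\pm+o(1)$. This changes each term of~\eqref{eq:1} and~\eqref{eq:2} by $o(q)$.
\end{proof}

\subsection{Creased collars}
\begin{proof}[Proof of Proposition~\ref{prop:crease}]
Adapt the choice to $X^+$, and write $l=l(X^+)$ and $T'=T(X^-)$. Since $\alpha$ is a leaf of $\beta^-$, we have $q=q^+$, and $\lambda=l(X^-)\le l$ is real. On $X^-$ the map $E(P_1,P_2)$ is $z\mapsto e^{i\phi}z$. So~\eqref{eq:fix} gives
\begin{equation}\label{eq:Tbottom}
T=T'+i\phi+O(\lambda).
\end{equation}

On $X^+$, equation~\eqref{eq:V} gives
$$\lambda^2=l^2-q^2+2ilq\tanh(x^+/2)+O(l^3).$$
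As $\lambda$ is real, $x^+=O(l)$ and $\lambda^2=l^2-q^2+O(l^3)$. The segments $[P_0,P_j]$ therefore cross mass $O(l)$. Hence $\hat a_j=(-1)^j+O(l)$ in the frame at $P_0$.

Let $K$ be the generator of the geodesic from $\hat a_1$ to $\hat a_2$. Then $K=K_*+O(l)$, so $\langle V,K\rangle=iq+O(l^2)$. On the other hand, $\langle V,K\rangle=\lambda\tanh(T/2)$ exactly, by the complex form of~\eqref{eq:K}. Thus
$$\frac{\lambda^2}{\cosh^2(T/2)}=\lambda^2-\langle V,K\rangle^2=l^2(1+O(l)),$$
and so
$$\cosh\frac T2=\pm\frac\lambda l\bigl(1+O(l)\bigr),\qquad\sinh^2\frac T2=-\frac{q^2}{l^2}+O(l).$$
In particular $\Re T$ is bounded.

Now substitute~\eqref{eq:Tbottom}. The imaginary part of the first equation gives $\sinh(T'/2)\sin(\phi/2)=O(\lambda)$, so $T'=O(\lambda)$. Its real part gives $\cos(\phi/2)=(\lambda/l)(1+O(l))$. The second equation gives $\sin(\phi/2)=(q/l)(1+O(l))$. These are the stated formulae for $l$ and $\lambda$.

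It follows that $(\pi-\phi)/\lambda\asymp1/q\to\infty$. The bounds in Lemma~\ref{lem:conf} therefore select the determination $T=i\phi+O(\lambda)$. That lemma gives
$$l(Z^\pm)\sim\frac{\pi\lambda}{\pi\mp\phi}\sim\frac{2q}{k_{Z^\pm}(\phi)},\qquad T(Z^\pm)=O(l(Z^\pm)).$$
On all four surfaces we now have $T(W)=O(l(W))$. On $X^+$ we also have $x^+=O(l)$. So (T2) gives $x^+=O(l(W))$ on each $W$, and this tends to $0$.
\end{proof}

\subsection{Asymptotic orthogonality}
The next estimate uses only the top surface, so the bottom may have cusps. Averages are taken with respect to $\beta^+$, over the leaves crossing one period of $\tilde\alpha$.

\begin{proposition}\label{prop:orth}
Suppose that $q=i(\beta^+,\alpha)\to0$ and that $\alpha$ has length $l\asymp q$ on $X^+$.
\begin{itemize}
\item[(i)] If $\tr\rho(\alpha)$ is real, then $\cos\psi=O(q)$ on every leaf crossing $\tilde\alpha$, and the average of $\cos\psi$ is $O(q^2)$.
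\item[(ii)] Suppose that $\rho(\alpha)$ is $z\mapsto z+2$. Let $a(g),b(g)\in\CC$ be the initial and final endpoints of the bending line corresponding to the leaf $g$. Then $a(g)-b(g)=4i/q+O(1)$, and its average is $4i/q+O(q)$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a leaf $g$, normalised to cross $\tilde\alpha$ at $P_0$. Expand the ordered product as $E(P_0,\alpha P_0)=\sum_k i^kE_k$. Here $E_k$ is a real iterated integral of products of $k$ generators, each equal to $K_g+O(l)$. Hence
$$E_k=\frac{q^k}{k!}\bigl(K_g^k+O(C^kl)\bigr)$$
for a universal constant $C$. Odd powers of $K_g$ have trace $0$, and
$$e^{lH}=\cosh(l/2)I+2\sinh(l/2)H.$$
It follows that
$$\Im\tr\rho(\alpha)=\sinh\frac l2\int\cos\psi\,d\beta^++O(q^3l).$$
This bounds the average in (i). The pointwise bound then follows from (T1).

For (ii), expand $\tr(K_g\rho_{P_0}(\alpha))$ in the same way. The term $k=0$ is $\sinh(l/2)\cos\psi(g)$. For a leaf $g'$ crossing $[P_0,\alpha P_0]$ we have $\langle K_g,K_{g'}\rangle=\cosh d(g,g')=1+O(l^2)$ and $\tr(K_gK_{g'}H)=O(l)$. So the term $k=1$ is $iq/2+O(q^3)$. The remaining terms are $O(q^2l+q^3)$.

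This trace is invariant under conjugation. When $\rho(\alpha)$ is $z\mapsto z+2$, it equals $2/(b(g)-a(g))$. Thus
$$\frac4{b(g)-a(g)}=iq+l\cos\psi(g)+O(q^3).$$
Inverting, with $\cos\psi=O(q)$, gives
$$a(g)-b(g)=\frac{4i}q-\frac{4l\cos\psi(g)}{q^2}+O(q).$$
Both assertions now follow from (i).
\end{proof}

\section{Asymptotic directions}\label{sec:proofs}

Fix $\mu,\nu$ as in Theorem~\ref{A}. For small $\theta$ and $0<t<1$ the group $G(\theta\mu,t\nu)$ is quasifuchsian. Let $D(\theta,t)$ be the largest of the four distances in Theorem~\ref{A}. It is a continuous function.

\begin{proposition}\label{prop:gap}
Let $\theta_n\to0$ and $0<t_n<1$. If $D(\theta_n,t_n)$ is bounded, then it tends to $0$.
\end{proposition}
\begin{proof}
It suffices to prove this along a subsequence. Write $G_n=G(\theta_n\mu,t_n\nu)$ and $L_W=L(\theta_n\mu,k_W(t_n\nu))$. We may assume that $t_n\to t_\infty\in[0,1]$. After changing markings, we may assume that the four surfaces $W$ and the four surfaces $L_W$ converge with the same nodes $\N$.

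\smallskip
\emph{Step 1: $G_n$ is flattening.}
We have $2\phi/\pi\le k_{X^+}(\phi)\le\phi$. By minimality, the total length of $\theta_n\mu$ and $t_n\nu$ on $L_{X^+}$ is therefore at most
$$\frac\pi2\inf_{Y\in\T(\Sigma)}\bigl(\theta_nl_\mu(Y)+l_\nu(Y)\bigr).$$
This tends to $0$ because $\inf l_\nu=0$. The lengths on $X^+$ are comparable, so $G_n$ is flattening. In particular, if $t_\infty>0$, then every closed leaf of $\nu$ belongs to $\N$.

\smallskip
\emph{Step 2: The thick pieces.}
For each $W$ consider the auxiliary groups
$$G'_n=G\bigl(\epsilon_n\theta_n\mu,\ \epsilon_nk_W(t_n\nu)\bigr).$$
For fixed $n$, their four surfaces tend to $L_W$ as $\epsilon_n\to0$, by Theorem~\ref{thm:small}. So we can choose $\epsilon_n$ so small that $G'_n$ is flattening, has the same limits as $L_W$, and has every $\alpha\in\N$ shallow. We can also arrange that replacing its surfaces by $L_W$ changes each $\log l$ and $x^\pm$ by $o(1)$.

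The laminations $k_W(t_n\nu)$ and $t_n\nu$ differ only in the weights of closed leaves. If $t_\infty=0$, the ratios of these weights tend to $1$. If $t_\infty>0$, these leaves are nodes and contribute nothing to limits on a piece $Q$. Hence, with the scales $\epsilon_ns_n(Q)$, the sequence $G'_n$ has the same limit measures $\omega^\pm$ as $G_n$, in the sense of Section~\ref{sec:nodes}.

By Propositions~\ref{prop:thick} and~\ref{prop:rigid}, $W$ and $L_W$ have the same limits $Y_Q$. The constants $h_j$ are then also the same for both sequences. Apply Proposition~\ref{prop:shallow} to $G'_n$ and divide by $\epsilon_n$. We conclude that~\eqref{eq:1} and~\eqref{eq:2} hold on $L_W$ for every $\alpha\in\N$. In them, $q^\pm$ and $w$ refer to $\theta_n\mu$ and $k_W(t_n\nu)$, while $A\to0$ is the same as for $G_n$.

\smallskip
\emph{Step 3: Closed leaves of $\nu$, when $t_\infty>0$.}
Let $\alpha$ be such a leaf, of weight $\phi_n$ in $t_n\nu$. Then $q^-=0$, and $w=k_W(\phi_n)$ is bounded below. On $L_W$ the two equations give
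$$x^+\to0,\qquad l\sim2q/k_W(\phi_n).$$
Take $W=X^+$ and apply (T2). This shows that $\alpha$ is creased for $G_n$. By Proposition~\ref{prop:crease}, the two displayed relations hold on each $W$ as well. So the hypotheses of Lemma~\ref{lem:glue} hold at $\alpha$.

\smallskip
\emph{Step 4: Every other node is shallow for $G_n$.}
For such a node $\alpha$ we have $w\to0$. The values of $q^\pm$ and $w$ for $L_W$ agree with those for $G_n$ up to factors $1+o(1)$.

Work on $L_W$. If $q^+\ge q^-$, then $x^+$ is bounded by~\eqref{eq:2}, and we subtract $x^+$ times~\eqref{eq:1} from~\eqref{eq:2}. If $q^-\ge q^+$, we use $x^-$ instead. Either way, for large $n$,
\begin{equation}\label{eq:ql}
\frac ql\le\min(q^+,q^-)\frac{|x^+-x^-|}l+w+Al .
\end{equation}
The last two terms tend to $0$. The first vanishes unless both $q^\pm$ are positive. In that case, let $\alpha_n$ denote the curve $\alpha$ in the original marking. By (T3), the first term is at most a constant times
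$$q+\min\Bigl(\frac{t_n}{i(\mu,\alpha_n)},\ \frac{\theta_n}{i(\nu,\alpha_n)}\Bigr).$$
Here $q\to0$, since the laminations have small length and the collar is wide.

Along a subsequence, the curves $\alpha_n$ are either all equal or all distinct. If they are equal, the minimum tends to $0$ because $\theta_n\to0$. If they are distinct, then $i(\mu,\alpha_n)+i(\nu,\alpha_n)\to\infty$ because $\mu,\nu$ fill up $\Sigma$, and again the minimum tends to $0$.

So $q/l\to0$ by~\eqref{eq:ql}. By~\eqref{eq:2}, $q^\pm(1+|x^\pm|)/l\to0$ on $L_W$. Taking $W=X^\pm$ and using (T2), we find that $m^\pm\to0$ for $G_n$.

\smallskip
\emph{Step 5: Solving the equations.}
Let $\alpha$ be as in Step 4. Equations~\eqref{eq:1} and~\eqref{eq:2} now hold on both $W$ and $L_W$, and we may use the same coefficients $q^\pm,w,A$ on both. Denote quantities on $L_W$ by primes. We may assume that
$$l'/l\to\kappa\in(0,\infty),\quad q^\pm/q\to r^\pm,\quad wl/q\to C_1,\quad Al^2/q\to C_2 .$$
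By symmetry, suppose that $r^+\ge1/2$. Then $x^+$ and $x'^+$ are bounded. If $q^->0$, then (T2) gives
\begin{equation}\label{eq:diff}
x'^+-x'^-=(l'/l)(x^+-x^-)+o(1).
\end{equation}

Suppose that $r^-=0$. Then~\eqref{eq:1} gives $x^+,x'^+\to0$. Let $C_0=\lim q^-|x^-|/q$. By~\eqref{eq:diff}, the two versions of~\eqref{eq:2} become
$$C_0+C_1+C_2=2=\kappa C_0+\kappa C_1+\kappa^2C_2 .$$
All the $C_k$ are nonnegative, so $\kappa=1$.

Suppose that $r^->0$. Then $x^\pm$ and $x'^\pm$ are bounded, and we use the same letters for their limits. The equation $\sum_\pm r^\pm\tanh(x^\pm/2)=0$ determines $x^\pm$ from $\Delta=x^+-x^-$. Both $|x^\pm|$ increase strictly with $|\Delta|$. Hence so does
$$S(\Delta)=\sum_\pm r^\pm x^\pm\tanh(x^\pm/2),$$
and $S(0)=0$. By~\eqref{eq:2} and~\eqref{eq:diff},
$$S(\Delta)+C_1+C_2=2=S(\kappa\Delta)+\kappa C_1+\kappa^2C_2 .$$
Again $\kappa=1$, and therefore $x'^\pm=x^\pm$ in the limit.

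The hypotheses of Lemma~\ref{lem:glue} now hold at every node. So $d_\T(W,L_W)\to0$ for each $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By continuity it is enough to treat $0<t<1$. Suppose that $D(\theta_n,t_n)\ge\epsilon>0$ with $\theta_n\to0$. Fix $n$ and let $r\to0$. By Theorem~\ref{thm:small}, the four surfaces of $G(r\theta_n\mu,rt_n\nu)$ tend to $L(\theta_n\mu,t_n\nu)$. Since $k_W(\phi)/\phi\to1$ as $\phi\to0$, the same is true of
$$L\bigl(r\theta_n\mu,k_W(rt_n\nu)\bigr)=L\bigl(\theta_n\mu,k_W(rt_n\nu)/r\bigr).$$
So $D(r\theta_n,rt_n)\to0$. By continuity there is $r_n\in(0,1]$ with $D(r_n\theta_n,r_nt_n)=\epsilon$. This contradicts Proposition~\ref{prop:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) Take any sequences $\theta_n\to0$ and $t_n\in[1/2,1)$. By Theorem~\ref{A}, Step 3 above applies, so $\sigma$ is creased along a subsequence. The estimates of Proposition~\ref{prop:crease}, with weight $t\phi$, therefore hold uniformly for small $\theta$ and $t\in[1/2,1)$. Now let $t\uparrow1$.

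(ii) Write $L=L(\theta\mu,k_{X^+}(\nu))$, and take any sequence $\theta_n\to0$. By Theorem~\ref{A}, we may assume that $X^+$ and $L$ converge with the same nodes to the same limits. By Section~\ref{sec:nodes}, their boundary maps have the same uniform limit in the rescaled coordinates on each side of $\tilde\sigma$. The boundary map from $X^+$ to $L$ commutes with $\sigma$. So there are constants $c_n$ such that
$$\tw_\sigma(g,X^+)-\tw_\sigma(g,L)=c_n+o(1)$$
uniformly in $g$.

We find $c_n$ by averaging over the leaves of $\mu$. The trace of $\rho(\sigma)$ is real because $\sigma$ is a leaf of $\nu$, and $l(X^+)\asymp q$ by (i). By Proposition~\ref{prop:orth}(i) and~\eqref{eq:K}, the average twist on $X^+$ is $O(\theta)$.

On $L$, the derivative of the minimised function under twisting about $\sigma$ vanishes. Since $\sigma$ does not cross $\nu$, Kerckhoff's cosine formula~\cite{Ke1} gives $\int\tanh(x/2)\,d\mu=0$. By (T1), $x=O(l)$ on all leaves, so the average twist on $L$ is $O(l^2)$. Hence $c_n\to0$.
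\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Since all $q_j>0$, the pair $\mu,\nu$ fills up $\Sigma$. By Theorem~\ref{B}, every pants curve has length comparable to $\theta$ on $X^+$. Normalise as in Section~\ref{sec:maskit}, and let $g$ be a bending line crossing $\tilde\sigma_j$.

The crossing point is moved a distance $O(\theta)$ by $z\mapsto z+2$. So its Euclidean height is at least a constant times $1/\theta$. On one side, $g$ next crosses a lift of a pants curve with parabolic fixed point $u(g)$. That crossing point is moved a distance $O(\theta)$ by a primitive parabolic of $\Gamma(2)$. So it lies in a horoball at $u(g)$ of Euclidean diameter $O(\theta)$.

As $g$ is a semicircle, its endpoint on this side is $u(g)+O(\theta)$. In the same way, the other endpoint is $\tau_j+v(g)+O(\theta)$. By Proposition~\ref{prop:orth}(ii), the upper endpoint is $a(g)$. Thus
$$a(g)-b(g)=\tau_j+v(g)-u(g)+O(\theta).$$
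Averaging, and applying Proposition~\ref{prop:orth}(ii) with $q=\theta q_j$, gives
$$\tau_j+\frac{2p_j}{q_j}=\frac{4i}{\theta q_j}+O(\theta).$$
\end{proof}

\end{document}
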